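\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\def\dbar{\bar\partial}
\def\w{\wedge}
\def\C{{\mathbb C}}
\def\B{{\mathbb B}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\Pk{{\mathcal P}}
\def\Ok{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\Re{{\rm Re\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Homotopy formulas for $\dbar$ via formal functions]
{Homotopy formulas for $\dbar$ on an analytic space via formal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andersson and Samuelsson on the existence
of homotopy operators for $\dbar$ on an analytic subvariety of a pseudoconvex domain.
It rests on the observation that a smooth $\dbar$-closed $(0,q)$-form, $q\ge 1$,
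on a Stein space becomes $\dbar$-exact on any resolution of singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reduced analytic space of pure dimension $n$. We write $\E_{0,q}(X)$
for the space of $(0,q)$-forms on $X_{reg}$ that, near each point of $X$, are induced
by a smooth form in the ambient space of a local embedding. A function is strongly
holomorphic if it is induced in this way by holomorphic functions.
The Dolbeault lemma fails for these forms, see \cite[Section~1]{AS2}, so a solution of
$\dbar u=\phi$ must be allowed to have singularities at $X_{sing}$.
Henkin and Polyakov \cite{HP} found solutions on $X_{reg}$ for complete intersections.
The general case is due to Andersson and Samuelsson \cite{AS2, AS}, and their basic
result, \cite[Theorem~1.1]{AS}, is the following.

\begin{thm}\label{main}
Suppose that $\Omega\subset\C^N$ is pseudoconvex and that $X\subset\Omega$ is an analytic
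subvariety of pure dimension $n$. Given $\Omega'\subset\subset\Omega$, put
$X'=X\cap\Omega'$. One can find linear operators
$$
\K\colon\E_{0,q+1}(X)\to\E_{0,q}(X'_{reg}),\quad q\ge0,\qquad
\Pk\colon\E_{0,0}(X)\to\Ok(\Omega'),
$$
and a number $M$, such that on $X'_{reg}$
\begin{align}
\phi&=\dbar\K\phi+\K(\dbar\phi), && \phi\in\E_{0,q}(X),\ q\ge1,\label{hom1}\\
\phi&=\K(\dbar\phi)+\Pk\phi, && \phi\in\E_{0,0}(X),\label{hom0}\\
|\K\phi|&\le C_\phi\,\delta^{-M}, && \phi\in\E_{0,q}(X),\ q\ge1.\label{growth}
\end{align}
\end{thm}

Here the norm is the one induced from $\C^N$, and $\delta$ is the distance\footnote{In
\cite{AS} the estimate is written $\Ok(\delta^{-M})$, with the distance to $X'_{sing}$.
The two distances agree near each point of $X'_{sing}$. If $X$ is smooth we put $\delta=1$.}
to $X_{sing}$.

The proof in \cite{AS2, AS} starts from a free resolution of the structure sheaf and the
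associated residue current of Andersson and Wulcan \cite{AW1}, whose existence depends on
Hironaka's theorem. The theory of pseudomeromorphic currents is used to show that this
current has the standard extension property and comes from a structure form on $X$.
By means of Hefer morphisms it is then built into a weighted Koppelman formula in $\Omega$,
which is brought down to $X$ by a limit procedure. The later extensions that we know of,
such as \cite{AL} and \cite{SK}, follow the same scheme.

Of all this we keep only Hironaka's theorem. Theorem~\ref{main} will follow, by linear algebra
and the \L ojasiewicz inequality, from

\begin{thm}\label{exact}
Let $X$ be a reduced Stein space of pure dimension and let $\pi\colon Y\to X$ be a resolution
of singularities. Suppose that $\phi\in\E_{0,q}(X)$ and $\dbar\phi=0$.

\smallskip
\noindent (i) If $q=0$, then $\phi$ is strongly holomorphic.

\smallskip
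\noindent (ii) If $q\ge1$, then $\pi^*\phi=\dbar u$ for a form $u$ that is smooth on all of $Y$.
\end{thm}

Part (i) is a theorem of Malgrange \cite{Ma1}; we do not assume it, since one argument gives
both parts. Part (ii) seems to be new. Notice that $H^q(Y,\Ok)$ need not vanish, see
Example~\ref{cone}.

The idea is to test the class of $\pi^*\phi$ over one point at a time. Near a point $z=0$
of $X$, each term of a $(0,q)$-form with $q\ge1$ contains a factor $d\bar z_j$. If the fiber
over this point is a divisor $\{s=0\}$ with normal crossings, such a factor kills the residue
of $1/s^k$. Thus the class of $\pi^*\phi$ is divisible by $s^k$ for every $k$, and by the theorem
on formal functions it vanishes near the fiber.

In this way we obtain Theorem~\ref{main} with some additions: the operators do not depend on
$\Omega'$, the function $\Pk\phi$ is holomorphic in all of $\Omega$, and $\K\phi$ is smooth on $Y$.
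In particular one can take $M=0$ for $(0,1)$-forms. On the other hand, the construction
in \cite{AS2, AS} also provides explicit integral kernels, which are needed for the further
applications in those papers. This is not part of the statement of Theorem~\ref{main}, and we
do not recover it, nor do we claim that our $\K$ and $\Pk$ are continuous. For the equation
$\dbar u=\phi$ itself we do get a continuous solution operator, see Remark~\ref{cont}.

The earlier work closest in method is that of Forn\ae ss, \O vrelid, and Vassiliadou \cite{FOV}.
Following ideas of Grauert, they use a resolution, direct image sheaves, and \L ojasiewicz
inequalities to solve the $\dbar$-equation for forms that vanish to high order on $X_{sing}$.
Our point is that no vanishing is needed for a form that is smooth on $X$.
For certain isolated singularities, Ruppenthal \cite[Section~7]{Ru} has exploited the special shape
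of a pulled-back $(0,1)$-form along the exceptional set. The definition of principal values by
analytic continuation goes back to \cite{At} and \cite{BG}, and it is a well-known principle that
antiholomorphic factors annihilate residues, see \cite{AW2} and \cite[Section~2]{AS2}.
The elementary case that we need is proved below.

\smallskip
Section~\ref{prel} lists the classical theorems that we use. The division by $s^k$ is carried
out in Section~\ref{pv}, and Section~\ref{proofs} contains the proofs of the two theorems.

\section{Resolutions and direct images}\label{prel}

All spaces are assumed to be countable at infinity. We say that a holomorphic tuple
$f=(f_1,\ldots,f_N)$ on a manifold is {\it monomial} if near each point there are coordinates
$t$ such that
\begin{equation}\label{mono}
f=mf',\qquad m=t_1^{a_1}\cdots t_r^{a_r},
\end{equation}
where $r\ge0$, $a_j\ge1$, and $f'$ is a holomorphic tuple without common zeros.

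\smallskip
\noindent{\bf Hironaka's theorem} (see \cite{AHV, BM}).
{\it A reduced analytic space $X$ has a resolution, i.e., a proper holomorphic map
$\pi\colon Y\to X$ from a manifold such that $\pi^{-1}(X_{reg})$ is dense in $Y$ and is mapped
biholomorphically onto $X_{reg}$. If $g$ is a holomorphic tuple on a manifold $Y$, not identically
zero on any component, then there is a proper modification $\sigma\colon W\to Y$, with $W$ smooth,
such that $g\circ\sigma$ is monomial.}
\smallskip

If $\phi\in\E_{0,q}(X)$, then the pull-backs to $Y$ of its local smooth extensions agree on the
dense set $\pi^{-1}(X_{reg})$. Hence they define a smooth form $\pi^*\phi$ on $Y$, and
$\dbar\pi^*\phi=\pi^*\dbar\phi$.

Let $\B\subset\C^N$ be a ball centered at $0$, and let $\m$ be the maximal ideal of the local ring
$\Ok_0$ of $\C^N$ at $0$. Given a holomorphic map $f\colon W\to\B$, we let $\I\subset\Ok^W$ be the ideal sheaf
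generated by $f_1,\ldots,f_N$.

\smallskip
\noindent{\bf Grauert's theorem} (\cite{Gr}, see also \cite[Ch.~III, \S\S2--3]{BS}).
{\it The higher direct images of a coherent sheaf under a proper holomorphic map are coherent.
If $f\colon W\to\B$ is proper and $F$ is the stalk of $R^qf_*\Ok^W$ at $0$, then the natural map}
\begin{equation}\label{formal}
\varprojlim_k F/\m^kF\longrightarrow\varprojlim_k H^q(W,\Ok^W/\I^k)
\end{equation}
{\it is an isomorphism.}
\smallskip

The second statement is the theorem on formal functions. If $X$ is Stein and $\pi\colon Y\to X$ is
proper, the first statement and Cartan's Theorem~B give $H^i(X,R^j\pi_*\Ok^Y)=0$ for $i\ge1$.
By the Leray spectral sequence the natural map
\begin{equation}\label{leray}
H^q(Y,\Ok^Y)\longrightarrow\Gamma(X,R^q\pi_*\Ok^Y)
\end{equation}
is then an isomorphism.

We also use Krull's theorem, that $\bigcap_k\m^kG=0$ for a finitely generated $\Ok_0$-module $G$,
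and Dolbeault's theorem, that the cohomology of a holomorphic line bundle on a manifold is computed by
smooth forms as well as by currents. Finally, the \L ojasiewicz inequality
\cite[Ch.~IV, Theorem~4.1]{Ma2} says that the norm of a holomorphic tuple is locally bounded from
below by a positive constant times a power of the distance to its zero set.

\section{A principal value current without residue}\label{pv}

\begin{lma}\label{key}
Let $W$ be a manifold, let $f\colon W\to\B$ be monomial, and let $k\ge1$. Suppose that $\Phi$ is a
$(0,q)$-form in $\B$ that can be written
\begin{equation}\label{shape}
\Phi=\sum_{j=1}^N\big(\bar z_j\Phi_j'+d\bar z_j\w\Phi_j''\big)+\sum_{|\alpha|=k}z^\alpha\Phi_\alpha
\end{equation}
with smooth forms $\Phi_j',\Phi_j'',\Phi_\alpha$. If $\psi=f^*\Phi$ is $\dbar$-closed, then its class
in $H^q(W,\Ok^W)$ is mapped to zero in $H^q(W,\Ok^W/\I^k)$.
\end{lma}

\begin{proof}
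The ideal $\I$ defines a divisor. Let $L$ be its line bundle and $s$ the canonical section, so that
multiplication by $s^k$ maps $\Ok(L^{-k})$ isomorphically onto $\I^k$. It is enough to find an
$L^{-k}$-valued $(0,q)$-current $\mu$ on $W$ such that
\begin{equation}\label{goal}
s^k\mu=\psi,\qquad\dbar\mu=0,
\end{equation}
because then the class of $\psi$ comes from $H^q(W,\I^k)$. We will take $\mu$ as the value at
$\lambda=0$ of
$$
\mu^\lambda=|f|^{2\lambda}\psi/s^k.
$$

To see that this has a meaning, choose coordinates as in \eqref{mono} and a frame for $L$ in which
$s=m$. For large $\Re\lambda$, differentiating one variable at a time, we have
\begin{equation}\label{parts}
\prod_{j=1}^r\Big(\frac{\partial}{\partial t_j}\Big)^{ka_j-1}\frac{|m|^{2\lambda}}{t_1\cdots t_r}
=b(\lambda)\frac{|m|^{2\lambda}}{m^k},\qquad
b(\lambda)=\prod_{j=1}^r\prod_{i=1}^{ka_j-1}(a_j\lambda-i).
\end{equation}
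In a half-plane $\Re\lambda>-\epsilon$ the function $|m|^{2\lambda}/(t_1\cdots t_r)$ is locally integrable
and depends holomorphically on $\lambda$. Moreover $b(0)\neq0$, and $|f'|^{2\lambda}$ is smooth and entire
in $\lambda$. Therefore $|f|^{2\lambda}/m^k$, and with it $\mu^\lambda$, has a current-valued meromorphic
continuation to this half-plane with no pole at $0$. By uniqueness of the continuation, the local values at
$\lambda=0$ define a global current $\mu$. Since $s^k\mu^\lambda=|f|^{2\lambda}\psi$, we have $s^k\mu=\psi$.

It remains to compute $\dbar\mu$. Since $\dbar\psi=0$, for large $\Re\lambda$ we have
\begin{equation}\label{dmu}
\dbar\mu^\lambda=\lambda\,\frac{|f|^{2\lambda}}{m^k}\,\theta\w\psi,\qquad
\theta=\frac{d\bar m}{\bar m}+\dbar\log|f'|^2.
\end{equation}
Write $\psi=\psi_1+m^k\psi_2$, where the two terms are the pull-backs of the two sums in \eqref{shape};
thus $\psi_2$ is smooth. From
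$$
\bar f_j\,\frac{d\bar m}{\bar m}=\bar f_j'\,d\bar m,\qquad
\frac{d\bar m}{\bar m}\w d\bar f_j=d\bar m\w d\bar f_j',
$$
we see that $\theta\w\psi_1$ is smooth as well. Now \eqref{dmu} reads
$$
\dbar\mu^\lambda=\lambda\Big(\frac{|f|^{2\lambda}}{m^k}\,(\theta\w\psi_1)+|f|^{2\lambda}\theta\w\psi_2\Big).
$$
The first term in the bracket has no pole at $\lambda=0$, as we just saw. The second one is locally
integrable and holomorphic for $\Re\lambda>-\epsilon$, since $d\bar m/\bar m=\sum a_j\,d\bar t_j/\bar t_j$.
Putting $\lambda=0$ we get $\dbar\mu=0$, and so \eqref{goal} holds.
\end{proof}

\section{Proofs of Theorems~\ref{exact} and \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{exact}]
We may assume that $\dim X\ge1$. Fix $x\in X$ and identify a neighborhood $V$ of $x$ with a closed
subvariety of a ball $\B$, in such a way that $x=0$ and $\phi$ is induced by a smooth $(0,q)$-form $\Phi$ in $\B$.
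The tuple $\pi\colon\pi^{-1}(V)\to\B$ is nonconstant on each component, so there is a modification
$\sigma\colon W\to\pi^{-1}(V)$ such that $f=\pi\circ\sigma$ is monomial. The map $f\colon W\to\B$ is proper
with image $V$, and $f^*\Phi=\sigma^*\pi^*\phi$ is $\dbar$-closed. Let $c$ be the class of $f^*\Phi$ in the
finitely generated $\Ok_0$-module $F=(R^qf_*\Ok^W)_0$.

\smallskip
Suppose first that $q\ge1$. Then $\Phi=\sum d\bar z_j\w\Phi_j''$, so Lemma~\ref{key} applies for every $k$.
Since \eqref{formal} is injective, $c\in\bigcap_k\m^kF=0$. Thus $\sigma^*\pi^*\phi=\dbar v$ over some
neighborhood of $x$. Since $\sigma$ is proper and biholomorphic outside sets of measure zero, we have
$$
\pi^*\phi=\sigma_*\sigma^*\pi^*\phi=\dbar\sigma_*v
$$
as currents over this neighborhood. The section of $R^q\pi_*\Ok^Y$ defined by $\pi^*\phi$ therefore has zero
germ at $x$. As $x$ is arbitrary and \eqref{leray} is injective, the class of $\pi^*\phi$ in $H^q(Y,\Ok^Y)$
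vanishes. This proves (ii).

\smallskip
Suppose now that $q=0$. Let $F_0\subset F$ be the submodule of all $f^*h$ with $h\in\Ok_0$, and put
$$
h_k(z)=\sum_{|\alpha|<k}\frac{\partial^\alpha\Phi}{\partial z^\alpha}(0)\,\frac{z^\alpha}{\alpha!}.
$$
Since $h_{k+1}-h_k\in\m^k$, the classes of $c-f^*h_k$ in $F/\m^kF$ form an element of the left hand side of
\eqref{formal}. By Taylor's formula in $z$ and $\bar z$, the function $\Phi-h_k$ is of the form \eqref{shape}, so
by Lemma~\ref{key} this element is mapped to zero. Hence $c-f^*h_k\in\m^kF$ for all $k$, and the image of $c$ in
$F/F_0$ belongs to $\bigcap_k\m^k(F/F_0)=0$. Thus $f^*\Phi=f^*h$ over a neighborhood of $x$ for some
$h\in\Ok_0$, that is, $\phi=h$ on $X$ near $x$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Notice that $X$ is Stein, and fix a resolution $\pi\colon Y\to X$. Let $Z_q$ be the space of $\dbar$-closed
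forms in $\E_{0,q}(X)$. Applying Theorem~\ref{exact} to each element of a vector space basis of $Z_q$, we get
linear maps
$$
S\colon Z_q\to\E_{0,q-1}(Y),\quad \dbar S\phi=\pi^*\phi,\qquad q\ge1,
$$
and, since strongly holomorphic functions on $X$ extend to $\Omega$ by Theorem~B,
$$
S\colon Z_0\to\Ok(\Omega),\quad (S\phi)|_X=\phi.
$$
Choose a linear right inverse of $\dbar\colon\E_{0,q}(X)\to\dbar\E_{0,q}(X)$ and extend it to a linear map
$T\colon\E_{0,q+1}(X)\to\E_{0,q}(X)$. We let $T=0$ on functions. Then $\dbar T\dbar=\dbar$, and so
$$
Q=1-\dbar T-T\dbar
$$
satisfies $\dbar Q=0$ and $Q\dbar=0$. In particular $Q$ maps $\E_{0,q}(X)$ into $Z_q$, and we can define
$$
\K=\pi^*T+SQ\ \text{ in positive degrees},\qquad \Pk=SQ\ \text{ on functions}.
$$
Since $Q\dbar=0$ we have $\K\dbar\phi=\pi^*T\dbar\phi$. If $\phi$ has positive degree, then
$$
\dbar\K\phi+\K\dbar\phi=\pi^*\big(\dbar T\phi+Q\phi+T\dbar\phi\big)=\pi^*\phi,
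$$
and if $\phi$ is a function, then
$$
\K\dbar\phi+\pi^*\Pk\phi=\pi^*\big(T\dbar\phi+Q\phi\big)=\pi^*\phi.
$$
Identifying $\pi^{-1}(X_{reg})$ with $X_{reg}$ we obtain \eqref{hom1} and \eqref{hom0}.

\smallskip
The estimate \eqref{growth} holds, with one and the same $M$, for every smooth $(0,q)$-form $u$ on $Y$,
cf.\ \cite[Lemma~3.1]{FOV}. Since $\pi^{-1}(X\cap\overline{\Omega'})$ is compact and $\delta$ is bounded on
$\Omega'$, it is enough to check this near a given point $y\in Y$, and we may assume that $\pi(y)\in X_{sing}$.
Let $J$ be the tuple of $n\times n$ minors of the Jacobian matrix of $\pi\colon Y\to\C^N$ in local coordinates at
$y$, and let $g$ be a holomorphic tuple near $\pi(y)$ in $\C^N$ with zero set $X_{sing}$. Then $g\circ\pi$
vanishes wherever $J$ does. The Nullstellensatz and the \L ojasiewicz inequality give numbers $\ell$ and $\ell'$
such that
$$
|J|\gtrsim|g\circ\pi|^{\ell}\gtrsim(\delta\circ\pi)^{\ell'}
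$$
near $y$. The singular values of $d\pi$ are bounded there and their product is $|J|$, so the smallest one is
$\gtrsim|J|$. As $u$ has bounded coefficients near $y$ and degree at most $n$, its norm as a form on $X_{reg}$ is
$\lesssim|J|^{-n}\lesssim\delta^{-n\ell'}$.
\end{proof}

\begin{remark}\label{cont}
For closed forms one can make a canonical choice of solution. Give $\E_{0,q}(X)$ its Fr\'echet topology as a
quotient of $\E_{0,q}(\Omega)$, fix a Hermitian metric on $Y$, and let $Y''=\pi^{-1}(X\cap\Omega'')$, where
$\Omega'\subset\subset\Omega''\subset\subset\Omega$. If $\phi\in Z_q$, $q\ge1$, then by Theorem~\ref{exact} the
equation $\dbar u=\pi^*\phi$ is solvable in $L^2(Y'')$. The solution that is orthogonal to the kernel of $\dbar$
depends linearly on $\phi$. It is annihilated by the formal adjoint of $\dbar$, so it is smooth by elliptic
regularity. By the closed graph theorem $\phi\mapsto u$ is continuous from $Z_q$ to $L^2(Y'')$, and then also to
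$\E_{0,q-1}(Y'')$. Hence there are constants $C$ and $\nu$ and a compact set $A\subset\Omega$ such that
$$
|u|\le C\,\|\Phi\|_{C^\nu(A)}\,\delta^{-M}\quad\text{on } X'_{reg}
$$
for every $\phi\in Z_q$ and every smooth extension $\Phi$ of $\phi$ to $\Omega$.
\end{remark}

\begin{ex}\label{cone}
In Theorem~\ref{exact} it is not enough that the form is smooth on $Y$. Let $X\subset\C^3$ be the cone over a
smooth plane cubic $E$. It is resolved by the total space of the line bundle $\rho\colon\Ok_E(-1)\to E$. If
$\alpha\neq0$ is a holomorphic $1$-form on $E$, then $\rho^*\bar\alpha$ is smooth and $\dbar$-closed on $Y$. It is not
$\dbar$-exact, since its pull-back $\bar\alpha$ to the zero section is not.
\end{ex}

\end{document}
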